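# Chaos at Negative Energy in the Manev Problem with Arbitrary Anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every anisotropy $\mu>1$ the planar anisotropic Manev problem is chaotic on all negative energy levels, with at most finitely many exceptions. There are no exceptions when $\mu$ is close to $1$. Each nonexceptional level carries symbolic dynamics on infinitely many symbols, has infinite topological entropy, contains solutions that oscillate towards collision, and admits no nonconstant analytic first integral. Every negative level, exceptional or not, contains a homoclinic orbit and symmetric periodic orbits of all large winding numbers.

## 1. Introduction

In the anisotropic Manev problem a particle is attracted to the origin of the plane by the sum of a Newtonian and an inverse-square potential, both evaluated at the distance $\sqrt{x^2+\mu y^2}$. The system is integrable for $\mu=1$. For $\mu>1$, Craig, Diacu, Lacomba and Pérez [3] replaced the collision by an invariant torus and described the flow near it. The equator of this torus is a degenerate periodic orbit with both a stable and an unstable manifold.

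Most later work is perturbative. Diacu and Santoprete [4] applied a Melnikov method at zero energy and excluded first integrals given by power series in $\mu-1$. Periodic orbits were obtained by continuation in [12] and by averaging in [7]. The closest work to ours is [5]. There Diacu and Santoprete found orbits homoclinic to the equator, for a fixed negative energy and sufficiently small $\mu-1$. They left open whether these orbits cause chaos, since the equator is not hyperbolic. For every $\mu$ they also found symmetric periodic orbits of prescribed period, without control of the energy.

Here we establish the chaos and remove the smallness assumption. For every $\mu>1$, and every negative energy outside a finite set, we construct solutions that make any prescribed sequence of large numbers of turns around the origin between successive excursions (Theorems 1 and 2). Infinite topological entropy, oscillatory solutions and analytic nonintegrability follow (Corollary 1). The finite set is empty when $\mu-1$ is below an absolute constant. We do not know whether it is always empty. The restriction to negative energy is necessary, because the other levels contain no recurrent solution.

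The general scheme is Moser's treatment of the Sitnikov problem [9], which rests on McGehee's stable manifold theorem [8]. Like Burns and Weiss [2], we use a topological crossing in place of transversality, and our horseshoe is of the kind studied by Papini and Zanolin [10]. Paradela and Terracini [11] combined topological crossings with analyticity to treat almost all angular momenta in the restricted isosceles problem. For very negative energies we continue the invariant manifolds towards a complex singularity. This idea comes from the theory of exponentially small splitting [1, 6], although we need no asymptotic formula for the splitting. Far from the integrable case we control the manifolds by two monotonicity properties of the Manev force (Lemmas 5 and 6).

Section 2 introduces the coordinates, and Section 3 describes the flow near the equator. Section 4 produces a homoclinic orbit for all parameters and shows that the invariant manifolds either cross there or coincide. Section 5 proves that they coincide for at most finitely many energies. Sections 6 and 7 contain the dynamical consequences.

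## 2. Equations of Motion

The Hamiltonian is
$$H=\frac12(p_x^2+p_y^2)-\frac1D-\frac b{D^2},\qquad D=\sqrt{x^2+\mu y^2},\tag{1}$$
with $b>0$ and $\mu\ge1$. Dividing lengths by $2b$ and time by $(2b)^{3/2}$ replaces $b$ by $1/2$ and the energy $h$ by $2bh$. We therefore take $b=1/2$, and our results hold for every $b>0$. Newton's equations are
$$\ddot x=-gx,\qquad \ddot y=-\mu gy,\qquad g=D^{-3}+D^{-4}.\tag{2}$$

Let $r,\theta$ be polar coordinates, with $\theta$ lifted to $\mathbb R$. Put $v=r\dot r$, $u=r^2\dot\theta$, $d\tau=r^{-2}dt$, and
$$W(\theta)=(\cos^2\theta+\mu\sin^2\theta)^{-1/2},\qquad W_0=\min W=\mu^{-1/2},\qquad \epsilon=\mu-1 .$$
With primes for $\tau$-derivatives, the equations and the energy relation become
$$\begin{gathered}r'=rv,\qquad v'=r(W+2hr),\qquad \theta'=u,\qquad u'=(r+W)W_\theta,\\ u^2+v^2=2hr^2+2rW+W^2 .\end{gathered}\tag{3}$$
For $h\ge0$ the function $v$ increases strictly, which excludes recurrence. For $h<0$ the variables $r,u,v$ are bounded.

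Call a solution arc *direct* if $u>0$ on it. We usually parametrize such arcs by $\theta$. The *equator* $P$ is the periodic orbit $r=v=0$, $u=W(\theta)$. A solution *tends to $P$* if it is eventually direct and $(r,v)\to(0,0)$. Physically it ends in a spiralling collision.

System (3) is invariant under $\theta\mapsto\theta+\pi$ and under the *reflections*
$$(r,v,\theta,u,\tau)\mapsto(r,-v,k\pi-\theta,u,-\tau),\qquad k\in\mathbb Z .$$
A solution with $v=0$ at $\theta=k\pi/2$ is its own reflection. A solution with $u=0$ at $\theta=k\pi/2$ stays on a coordinate axis.

We also use the variables
$$w=\frac1r,\qquad z=-\frac vr,\qquad E=\frac{u^2-W^2}{2}.$$
They satisfy
$$w'=z,\qquad z'=W-2Ew,\qquad dE=r\,dW,\tag{4}$$
$$\tfrac12z^2+Ew^2-Ww=h.\tag{5}$$

## 3. The Flow Near the Equator

We construct the stable manifold of $P$ directly, because we shall need it in a complex domain. Fix $\mu_1>1$ and let $1\le\mu\le\mu_1$. The letter $C$ denotes constants that, in Lemma 1, depend only on $\mu_1$.

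On direct arcs take $\sigma=\int_0^\theta d\theta/W$ as the independent variable. Then $W$ is an even, periodic, analytic function of $\sigma$, and
$$w_\sigma=mz,\qquad z_\sigma=m(W-2Ew),\qquad E_\sigma=\frac{W_\sigma}{w},\qquad m=\Big(1+\frac{2E}{W^2}\Big)^{-1/2}.\tag{6}$$
Let $c\in[W_0,1]$ be the mean of $W$ over $\sigma$, and let $G(\sigma)=\int_0^\sigma(W-c)$. The function $G$ is odd and periodic. On a fixed thin strip around the real axis, $W$ is bounded away from zero and $|W-c|+|G|\le C\epsilon$.

Define $Y$ by
$$E=\frac{W-c}{w}+\frac{Gz}{w^2}+Y.\tag{7}$$
Differentiation gives $Y_\sigma=A$ and $(z+G)_\sigma=c+B$, where
$$A=\frac{(W-c)(m-1)z}{w^2}-\frac{Gm(W-2Ew)}{w^2}+\frac{2Gmz^2}{w^3},$$
$$B=(m-1)(W-2Ew)-\frac{2Gz}{w}-2Yw .$$
Writing $\sigma=\sigma_0+s$ with $s\ge0$, we seek solutions of
$$\begin{gathered}Y=-\int_s^\infty A,\qquad w=w_0+\int_0^smz,\\ z=z_0+cs+G(\sigma_0)-G(\sigma_0+s)+\int_0^sB .\end{gathered}\tag{8}$$

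For large $K$, let $\mathcal D$ be the set of $(w_0,z_0)\in\mathbb C^2$ such that
$$|\arg w_0|<\pi/8,\qquad |w_0|>K(1+|z_0|),$$
and either $|z_0|<1$ or $|\arg z_0|<5\pi/8$. Put
$$Q=w_0+z_0s+\tfrac12cs^2,\qquad N=|w_0|+|z_0|s+s^2,\qquad L=|w_0|^{1/2}+|z_0|+s,$$
and $\nu=|w_0|^{-1/2}+|z_0/w_0|\le2K^{-1/2}$.

We have $|Q|\ge N/C$. Indeed, if $|z_0|\ge1$, the three terms of $Q$ lie in a sector of opening $3\pi/4$. If $|z_0|<1$, the middle term is at most $\nu N$ in modulus. We also have
$$N\le L^2,\qquad sL\le2N,\qquad \nu^{-1}\le L\le2\nu N,\qquad \int_s^\infty\frac L{N^2}\le\frac3{N(s)} .\tag{9}$$
The last inequality follows from $L\le|w_0|^{1/2}+N_s$ and $\int_0^\infty|w_0|^{1/2}/N\le\pi/2$. Finally, write
$$\|w\|=\sup\frac{|w-Q|}N,\qquad \|z\|=\sup\frac{|z-Q_s|}L,\qquad \|Y\|=\sup N|Y| .$$

**Lemma 1.** *Let $\delta>0$ be small and then $K$ large. For $(w_0,z_0)\in\mathcal D$ and $\sigma_0$ in the strip, system (8) has exactly one solution with*
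$$\|w\|<\delta,\qquad \|z\|<\delta^2,\qquad \|Y\|<\delta^3.\tag{10}$$
*It depends holomorphically on $(w_0,z_0,\sigma_0)$ and continuously on $\mu$, and conjugate data give conjugate solutions. Its energy (5) equals $\frac12z_0^2-cw_0+\rho$, where*
$$\rho(w_0,z_0,\sigma_0)=G(\sigma_0)z_0+w_0^2\,Y|_{s=0},\qquad |\rho|\le C\nu|w_0| .$$

*Proof:* On the ball (10),
$$N/C\le|w|\le CN,\qquad |z|\le CL,\qquad |Ew|\le C.\tag{11}$$
These bounds and (9) imply $|m-1|\le C/N$ and
$$|A|\le C\epsilon\frac{L^2}{N^3}\le C\nu\frac L{N^2},\qquad |B|\le C(\nu+\|Y\|).\tag{12}$$
Hence the right-hand sides $\hat Y,\hat z,\hat w$ of (8) satisfy
$$\|\hat Y\|\le C\nu,\qquad \|\hat z\|\le C(\nu+\|Y\|),\qquad \|\hat w\|\le C(\nu+\|z\|).\tag{13}$$

For small $\delta$ and large $K$, the ball (10) is thus mapped holomorphically into the concentric ball with one quarter of the radii. On the closure of the smaller ball, Cauchy's estimate gives the Lipschitz constant $1/3$. So there is a unique fixed point. It is a uniform limit of iterates, which gives the stated dependence on the data. The formula for the energy follows from (5) and (7), and the bound on $\rho$ from (13). ∎

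For real data these solutions are direct and tend to $P$, by (11).

**Lemma 2.** *Let $(\mu,h)\in[1,\mu_1]\times[h_1,0]$. There are $r_1>0$, independent of these parameters, and a positive function $\phi(r,\theta)$ on $0<r\le r_1$ with the following property. A solution starting in $r\le r_1$ remains there and tends to $P$ if and only if $u>0$ and $v=-\phi(r,\theta)$ initially.*

*The function $\phi$ is $\pi$-periodic in $\theta$, analytic in $(r,\theta,h)$ and continuous in $(r,\theta,h,\mu)$, and it satisfies $W_0r\le\phi^2\le2r$.*

*Proof:* Choose $r_1$ so small that $W+2hr\ge W_0/2$ for $r\le r_1$, and $u^2\ge W_0^2/2$ whenever $r\le r_1$ and $v^2\le2r$.

For large real $w$ consider the equation
$$\tfrac12z^2-cw+\rho(w,z,\sigma)=h,\qquad \tfrac12\sqrt{W_0w}\le z\le2\sqrt w .$$
Here $\rho=O(\sqrt w)$, and Cauchy's estimate gives $\rho_z=O(1)$. The equation therefore has exactly one root $Z$, which is simple. Set $\phi=rZ$. The solution given by Lemma 1 has $z>0$ throughout, by (10). So it remains in $r\le r_1$ and tends to $P$.

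Conversely, suppose a solution remains in $r\le r_1$ and tends to $P$. Since $v'>0$, we have $v<0$. Integrating $d(v^2/2)/dr=W+2hr$ gives $W_0r\le v^2\le2r$. Thus $u>0$, the product $Ew$ is bounded, and $z$ is comparable to $\sqrt w$. By (6), $\sqrt w$ is comparable to $\sqrt{w_0}+s$.

Hence (11) holds with suitable constants, $Y\to0$, and the solution satisfies (8). Now $\nu=O(\sqrt{r_1})$. If $r_1$ is small, the three estimates (13), applied in order, place the solution in the ball (10). It is therefore the solution of Lemma 1, and $z_0=Z$. ∎

By reflection, the local unstable manifold is $v=\phi(r,-\theta)$. On the surface $r=r_1$, $u>0$, we measure the distances from the two manifolds by
$$\eta=v+\phi(r_1,\theta),\qquad d=\phi(r_1,-\theta)-v .$$

**Lemma 3.** *Fix $\mu$ and $h<0$. A direct solution that enters $r<r_1$ with small $\eta>0$ stays direct and leaves this region transversally, with $d>0$. The physical time spent inside is bounded independently of $\eta$. As $\eta\to0$, the angle swept tends to infinity, while the minimum of $r$ and the exit value of $d$ tend to zero. These limits are uniform in the angle of entry.*

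*Proof:* While $r\le r_1$, the solution cannot cross the local manifolds. Hence $-\phi(r,\theta)<v<\phi(r,-\theta)$, so $v^2\le2r$ and $u>0$.

Any solution that satisfies $r\le r_1$, $v^2\le2r$ and $u>0$ for all later $\tau$ tends to $P$. Indeed, $v$ increases and cannot become positive, since $r$ would then grow exponentially. So $r$ decreases. From $v'\ge W_0r/2$ we get $r\to0$, and then $v\to0$.

As $\eta\ne0$, our solution must therefore leave, and it does so with $v>0$. The bound on the time follows from $\dot v\ge W_0/(2r_1)$.

When $\eta\to0$, the solution follows the stable manifold for an arbitrarily long $\tau$-interval. This gives the claims about the angle and the minimum of $r$. A limit of exit points has its whole past in $r\le r_1$, $v^2\le2r$, $u>0$. By the reflected argument it lies on the local unstable manifold, so $d\to0$. ∎

## 4. Simple Homoclinic Orbits

In this section $(\mu,h)$ ranges over $\Pi=[1,\mu_1]\times[h_1,h_2]$, with $h_2<0$. Let $\gamma_\xi$ be the solution through the point $r=r_1$, $\theta=\xi$, $d=0$, $u>0$. The solutions $\gamma_\xi$, $\xi\in\mathbb R$, are exactly those that tend to $P$ in backward time. On a direct arc, $v_k$ denotes the value of $v$ at $\theta=k\pi/2$.

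We call $\gamma_\xi$ a *simple homoclinic orbit* if it is direct, tends to $P$ in forward time, and there is an $n$ such that $v_k\ge0$ for $k\le n$ and $v_k\le0$ for $k>n$. We call the pair $(\mu,h)$, or the energy $h$, *exceptional* if every $\gamma_\xi$ is a simple homoclinic orbit. This notion does not depend on $r_1$.

A *quarter* is a direct arc from $\theta=k\pi/2$ to $\theta=(k+1)\pi/2$. By (2), $|x|$ and $|y|$ are strictly concave functions of $t$ on a quarter. By (3), $u$ is monotone on it.

**Lemma 4.** *Consider a sequence of quarters whose parameters converge in $\Pi$ and whose initial points converge to a point with $r>0$ and $u>0$. Suppose that the final values of $v$ are nonnegative, or that the final values of $r$ are bounded away from zero. Then the quarters converge to a quarter.*

*Proof:* Under the first hypothesis, concavity shows that the coordinate which starts from zero increases in modulus throughout. The second hypothesis follows.

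By concavity again, each arc avoids the interior of the triangle formed by its endpoints and the origin. So the arcs stay away from collision. Since $g$ has a positive lower bound, Sturm's comparison theorem bounds their durations.

Every limit is therefore a solution arc that joins the two axes and has $u\ge0$. It is not contained in an axis, so $u>0$ at its final point. By monotonicity, $u>0$ throughout. ∎

The next lemma compares an arc with its mirror image, in the spirit of the method of moving planes.

**Lemma 5.** *Let two consecutive quarters meet at $\theta_k=k\pi/2$, and suppose that $v_k\ge0$ and $v_{k+1}\ge0$. Then*
$$r(\theta_k+\varphi)\ge r(\theta_k-\varphi)\qquad\text{for }0\le\varphi\le\pi/2 .$$

*Proof:* If $v_k=0$, equality holds by symmetry. Let $v_k>0$, and suppose the quarters meet on the $y$-axis at $t=0$. For the other axis, interchange $x$ and $y$ in what follows.

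Put $x_\pm(t)=|x(\pm t)|$ and $y_\pm(t)=|y(\pm t)|$ for $0\le t\le T_\pm$, where $T_\pm$ are the durations of the two quarters. Both pairs solve (2). They have the same initial position, and
$$\dot x_+(0)=\dot x_-(0)>0,\qquad \dot y_+(0)=-\dot y_-(0)>0 .$$
Moreover,
$$\frac d{dt}(\dot x_+x_--x_+\dot x_-)=(g_--g_+)x_+x_-,\qquad \frac d{dt}(\dot y_+y_--y_+\dot y_-)=\mu(g_--g_+)y_+y_- .$$

For small $t>0$ we have $D_+>D_-$, and hence $g_->g_+$. As long as this holds, the ratios $x_+/x_-$ and $y_+/y_-$ increase from $1$, which in turn preserves $D_+>D_-$. Thus $x_+>x_-$ and $y_+>y_-$ for $0<t<\min T_\pm$. Since $y_+(T_+)=0$, it follows that $T_+\ge T_-$.

By concavity, $y_-$ is strictly decreasing. Since $v_{k+1}\ge0$, the function $x_+$ is strictly increasing. Suppose the two open arcs meet, the forward one at time $t_1$ and the backward one at time $t_2$. Then $x_+(t_1)=x_-(t_2)<x_+(t_2)$, so $t_1<t_2$. But then $y_+(t_1)>y_-(t_1)>y_-(t_2)$, a contradiction.

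So $r(\theta_k+\varphi)-r(\theta_k-\varphi)$ does not vanish on $(0,\pi/2)$. It is positive for small $\varphi$. ∎

**Lemma 6.** *There is a constant $\ell$, depending only on $\Pi$ and $r_1$, with the following property. If $\gamma_\xi$ is direct up to $\theta=n\pi/2$ and $v_k\ge0$ for all $k\le n$, then $n\pi/2\le\xi+\ell$.*

*Proof:* We may assume $n\pi/2\ge\xi$. Two applications of Lemma 5 give $r(\theta+\pi)\ge r(\theta)$ whenever $\theta+\pi\le n\pi/2$. On $[\xi-\pi,\xi]$ the derivative $d\log r/d\theta=v/u$ is uniformly bounded. Hence $w$ is uniformly bounded above on $[\xi-\pi,n\pi/2]$.

Put $X=Ww+1$ and $a=\sqrt{1-2h}>1$. By (5),
$$J:=wu=\sqrt{X^2-z^2-a^2},$$
and (4) becomes
$$\frac{dw}{d\theta}=-wJ_z,\qquad \frac{dz}{d\theta}=wJ_w-J.\tag{14}$$
For each $\theta$ this system is defined on the convex set $X>\sqrt{z^2+a^2}$, where $w>a-1$. If $M$ is the Jacobian matrix of its right-hand side, then for every $e\in\mathbb R^2$
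$$\det(e,Me)=w\,(J_{ww}e_1^2+2J_{wz}e_1e_2+J_{zz}e_2^2).$$

In the variables $(X,z)$, the Hessian of $J$ is
$$-\frac1{J^3}\begin{pmatrix}z^2+a^2&-Xz\\-Xz&X^2-a^2\end{pmatrix}.$$
The matrix in parentheses has determinant $a^2J^2$ and trace $X^2+z^2\le2X^2$. Since $J\le X\le1+w$, we obtain
$$\det(e,Me)\le-\frac{w}{2\mu(1+w)^3}\,|e|^2 .$$

Now let $e(\theta)=(w,z)(\theta+\pi)-(w,z)(\theta)$ for $\xi-\pi\le\theta\le n\pi/2-\pi$. This is the difference of two solutions of (14). It never vanishes, because $r$ is not periodic. Averaging $M$ over the segment between the two solutions shows that $e$ turns clockwise, with angular speed bounded below by a uniform positive constant. But $e$ stays in the half-plane $e_1\le0$. The length $n\pi/2-\xi$ of the interval is therefore bounded. ∎

Let $\gamma=\gamma_\xi$ be a simple homoclinic orbit, and let $\xi'$ be the last angle at which $r=r_1$. Nearby solutions cross $r=r_1$ transversally near $\xi'$, and we attach to each of them the value of $\eta$ at that crossing. This function is analytic in the initial condition and in $h$. Its differential is nonzero on every local section to $\gamma$ in the energy level.

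Since $v<0$ along $\gamma$ beyond $\xi'$, Lemma 2 gives the following fact.

(∗) *Fix an angle $\bar\theta$. If a direct solution is close enough to $\gamma$, satisfies $r\le r_1$ for $\theta\ge\bar\theta$, and tends to $P$, then it has $\eta=0$.*

**Proposition 1.** *Let $\mathcal H$ be the set of $(\mu,h,\xi)\in\Pi\times\mathbb R$ for which $\gamma_\xi$ is a simple homoclinic orbit.*

(i) *On $\mathcal H$ we have $\xi'\le\xi+2\ell+\pi/2$.*

(ii) *The set $\mathcal H$ is closed.*

(iii) *Near each of its points, $\mathcal H$ is the zero set of $\eta(\gamma_\xi)$.*

*Proof:* (i) The reflection of $\gamma_\xi$ in $\theta=0$ is $\gamma_{-\xi'}$. Lemma 6, applied to both, gives $n\pi/2\le\xi+\ell$ and $-(n+1)\pi/2\le-\xi'+\ell$.

(ii) Take a convergent sequence in $\mathcal H$. By the inequalities just obtained, we may assume that $n$ is constant and that $\xi'$ converges. Repeated use of Lemma 4 shows that the arcs $\theta\le n\pi/2$ converge to a direct arc with all $v_k\ge0$. By reflection, the arcs $\theta\ge(n+1)\pi/2$ converge to a direct arc that tends to $P$ and has all $v_k\le0$. The second case of Lemma 4 applies to the remaining quarter.

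(iii) A nearby point of $\mathcal H$ has $\eta=0$, by (i) and (∗). Conversely, a nearby $\gamma_\xi$ with $\eta=0$ is direct and homoclinic, so only the signs of the $v_k$ need checking.

On the original orbit at most one $v_k$ vanishes, since two reflection symmetries would make it periodic. If one does vanish, symmetry shows that it separates the positive values from the negative ones. Only finitely many $v_k$ occur outside the local manifolds, so the required sign pattern persists. ∎

We shall combine Proposition 1 with a form of the identity theorem. A closed subset of a connected analytic manifold that is locally the zero set of an analytic function is either the whole manifold or has empty interior.

**Proposition 2.** *For every $\mu\ge1$ and $h<0$ there is a simple homoclinic orbit $\gamma_{\xi_*}$ with $v_j=0$ for some $j$, such that:*

(i) *$\eta$ changes sign at this orbit along the line $v=0$ of the section $\theta=j\pi/2$;*

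(ii) *if $h$ is not exceptional, $\eta(\gamma_\xi)$ has an isolated zero at $\xi_*$ and changes sign there.*

*Proof:* Let $S$ be the set of $\xi$ for which $\gamma_\xi$ is direct up to $\theta=0$, with $v_k\ge0$ for all $k\le0$. It contains $[0,\infty)$. It is closed by Lemma 4 and bounded below by Lemma 6. Let $\xi_*$ be the smallest number with $[\xi_*,\infty)\subset S$.

For $\xi$ near $\xi_*$, the solution $\gamma_\xi$ is direct up to $\theta=0$, and all but a fixed finite set of the $v_k$, $k\le0$, are positive. So some $v_j(\xi)$ is nonnegative to the right of $\xi_*$ and takes negative values arbitrarily close on the left. Being analytic, it vanishes at $\xi_*$ and is strictly monotone nearby. By symmetry, $\gamma_{\xi_*}$ is a simple homoclinic orbit.

In the section $\theta=j\pi/2$, the nearby $\gamma_\xi$ trace a continuous graph $r=f(v)$. Their reflections have $\eta=0$. Hence the regular curve $\eta=0$ is locally the graph $r=f(-v)$, and $\eta$ has opposite signs on its two sides. This proves (i).

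If $h$ is not exceptional, Proposition 1 and the identity theorem show that the zero of $\eta(\gamma_\xi)$ at $\xi_*$ is isolated. The odd function $f(v)-f(-v)$ is then nonzero for small $v\ne0$, so it changes sign. This proves (ii). ∎

## 5. The Exceptional Energies

We first exclude very negative energies.

**Lemma 7.** *There is no sequence of exceptional pairs $(\mu_n,h_n)$ with $h_n\to-\infty$ in which $\mu_n>1$ is constant or tends to $1$.*

*Proof:* Suppose there is one, and drop the index. We use Lemma 1 with $\sigma_0=0$.

*Step 1: the stable curve for imaginary $z$.* Consider the equation
$$cw=|h|+\tfrac12z^2+\rho(w,z,0).\tag{15}$$
For $z=i\zeta$ with $\zeta$ real, put $\tilde w=(|h|-\zeta^2/2)/c$. For large $|h|$, let $\zeta_h>1$ solve $\tilde w=2K(1+\zeta)$.

If $|\zeta|\le\zeta_h$ and $|w-\tilde w|\le\tilde w/4$, then $(w,i\zeta)\in\mathcal D$. Moreover $|\rho|\le CK^{-1/2}\tilde w<c\tilde w/4$, provided $K$ was chosen large. By Rouché's theorem, (15) has exactly one root $w_h(z)$ in this disc, and it is simple. Thus $w_h$ is holomorphic near the segment $i[-\zeta_h,\zeta_h]$, and $w_h(\bar z)=\overline{w_h(z)}$.

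*Step 2: the function $w_h$ is even.* The solution through $(w_h(0),0)$ at $\theta=0$ is symmetric and tends to $P$ in both time directions. Since $h$ is exceptional, it is a simple homoclinic orbit.

For small real $z$, the solutions through $(w_h(z),z)$ have $\eta=0$, by (11) and (∗). So $w=w_h(z)$ is locally the curve $\eta=0$. The reflections of these solutions are nearby solutions $\gamma_\xi$, and they trace the curve $w=w_h(-z)$. They too have $\eta=0$, by Proposition 1(iii).

Therefore $w_h$ is even. It follows that $w_h(i\zeta)$ is real for all $|\zeta|\le\zeta_h$.

*Step 3: the limit.* Fix $\kappa>5K$. Since $w_h(0)>0$ and $w_h(i\zeta_h)\le5K\zeta_h$, there is a $\zeta\in(0,\zeta_h)$ with $w_h(i\zeta)=\kappa\zeta$. The inequality $\kappa\zeta\ge3\tilde w/4$ shows that $\zeta\to\infty$ as $h\to-\infty$.

Take the solution of Lemma 1 with $w_0=\kappa\zeta$ and $z_0=i\zeta$. By (15), $\rho$ is real. Since $G(0)=0$, the number $Y(0)=-\int_0^\infty A$ is real as well.

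By (6) and (11), $z_\sigma$ is bounded and $m\to1$. Hence $z/\zeta\to i$ and $w/\zeta\to\kappa+is$ for each fixed $s$. Also $G/\epsilon$ converges boundedly to a nonzero odd periodic function
$$G_*(s)=\sum_{j\ge1}a_j\sin\omega_js,\qquad 0<\omega_1<\omega_2<\cdots .$$
For constant $\mu$ this is clear. For $\mu\to1$, the expansion $W=1-\frac\epsilon2\sin^2\theta+O(\epsilon^2)$ gives $G_*=\frac18\sin2s$.

In the limit of $\zeta A/\epsilon$ only the last term of $A$ survives:
$$\frac{\zeta A}{\epsilon}\longrightarrow-\frac{2G_*(s)}{(\kappa+is)^3}.$$
We have $L\le C_\kappa(\zeta+s)$ and $2N\ge(1+s)(\zeta+s)$. So (12) bounds $|\zeta A/\epsilon|$ by $C_\kappa(1+s)^{-3}$, and dominated convergence applies. Consequently
$$0=\operatorname{Im}\int_0^\infty\frac{2G_*(s)\,ds}{(\kappa+is)^3}=\frac1i\int_{-\infty}^\infty\frac{G_*(s)\,ds}{(\kappa+is)^3}=-\frac\pi2\sum_{j\ge1}a_j\omega_j^2e^{-\kappa\omega_j},$$
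where the last integral is computed by residues.

This holds for every $\kappa>5K$. For large $\kappa$ the first nonzero term of the sum dominates the others, a contradiction. ∎

We turn to energies near zero.

**Lemma 8.** *For each $\mu>1$, all $h<0$ sufficiently close to zero are nonexceptional.*

*Proof:* It suffices to find, for $h=0$, a solution $\gamma_\xi$ on which $u$ takes a negative value. This property persists for small $|h|$.

For $h=0$, the radius increases from $0$ to $\infty$ along each $\gamma_\xi$, and we use it as the independent variable. By (3),
$$\lambda:=\frac{v^2}{2r}=\frac1r\int_0^rW\,dr\in[W_0,1],\qquad u^2=W^2+2r(W-\lambda).$$
In particular, $r\,d\theta/dr=u/v$ is uniformly bounded for $r\ge1$.

Let $R\ge2$. The angle at $r=R$ is continuous in $\xi$ and grows by $\pi$ when $\xi$ does. So we can choose $\xi$ with $\theta(R)=0$. Then $W\ge(1+W_0)/2$ on an interval $[(1-c_1)R,R]$, and hence $\lambda(R)\ge W_0+2c_2$. The constants $c_1,c_2>0$ do not depend on $R$. Fix $R$ with $1/(2R)\le c_2$.

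The function $\Lambda=\lambda-1/(2r)$ satisfies
$$r\frac{d\Lambda}{dr}=W-\Lambda=\frac{u^2+1-W^2}{2r}\ge0 .$$
Thus $W\ge\Lambda\ge W_0+c_2$ for $r\ge R$. So $|\theta|$ stays below a constant smaller than $\pi/2$.

Suppose that $u\ge0$ everywhere. The solution is not contained in an axis, so $u(R)>0$. Hence $\theta$ stays in a compact subset of $(0,\pi/2)$ for $r\ge2R$. There
$$\frac{du}{dr}=\frac{(r+W)W_\theta}{rv}\le-\frac{c_3}{\sqrt r}$$
with $c_3>0$. This forces $u\to-\infty$, a contradiction. ∎

The last case is that of weak anisotropy and bounded energy.

**Lemma 9.** *There is no sequence of exceptional pairs $(\mu_n,h_n)$ with $\mu_n>1$, $\mu_n\to1$ and $h_n\to h_*\in(-\infty,0]$.*

*Proof:* Suppose there is one. For $(\mu,h)=(1,h_*)$, one of the solutions $\gamma_\xi$ is
$$u=1,\qquad w=|h_*|+\tfrac12(\theta-\pi/4)^2,$$
restricted to $\theta<\pi/4$ if $h_*=0$. Keep this $\xi$ and consider the simple homoclinic orbits $\gamma_\xi$ for $(\mu_n,h_n)$. They converge to this solution on compact intervals, and $E\to0$ at both of their ends.

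We use two facts. First, $W_\theta/\epsilon\to-\frac12\sin2\theta$ uniformly. Second, since $0\le1-W\le\epsilon/2$, integration by parts in $dE=r\,dW$ gives
$$|\Delta E|\le\epsilon\bar r\quad\text{on any arc where $r$ is monotone and }r\le\bar r.\tag{16}$$

Suppose $h_*<0$. By Proposition 1(i), $r$ is monotone on $\theta\le-M$ and on $\theta\ge M$ for all large $M$, independently of $n$. Divide the identity $\int r\,dW=0$ by $\epsilon$ and estimate the tails by (16). Letting $n\to\infty$ and then $M\to\infty$, we obtain
$$0=\int_{-\infty}^\infty\frac{\sin2\theta\,d\theta}{2|h_*|+(\theta-\pi/4)^2}=\frac{\pi e^{-2\sqrt{2|h_*|}}}{\sqrt{2|h_*|}},$$
which is false. This is the Melnikov integral of [5].

Suppose $h_*=0$. For large $n$, the radius increases on $\theta\le0$, and $r(0)\to32/\pi^2<4$. So $|E(0)|\le4\epsilon$. The integral $\int_0^{\pi/4}(\theta-\pi/4)^{-2}\sin2\theta\,d\theta$ diverges. We can therefore fix $\theta_1\in(0,\pi/4)$ such that $E(\theta_1)\le-5\epsilon$ for all large $n$. Since $E$ decreases on $[0,\pi/2]$, the same bound holds on $[\theta_1,\pi/2]$.

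Wherever $E<0$ we have $u<1$ and, by (4), $w''\ge W_0$. The passage from $\theta_1$ to $\pi/2$ thus takes a $\tau$-time of at least $\pi/2-\theta_1$. Integrating twice gives
$$z(\pi/2)\ge\frac\pi4-o(1),\qquad w(\pi/2)\ge\frac{\pi^2}{32}-o(1).$$
So at $\theta=\pi/2$ the radius is below $4$ and decreasing. It continues to decrease as long as $E<0$, and during that time (16) gives $E\le-\epsilon$. Hence $E\le-\epsilon$ forever, which contradicts $E\to0$. ∎

We can now describe the exceptional energies.

**Theorem 1.** *For every $\mu>1$, only finitely many energies $h<0$ are exceptional. There is a $\mu_0>1$ such that none is exceptional when $1<\mu<\mu_0$.*

*Proof:* The second statement follows from Lemmas 7 and 9.

For the first, fix $\mu>1$. By Lemmas 7 and 8, the exceptional energies lie in a compact subinterval of $(-\infty,0)$. Choose $h_1<h_2<0$ so that $(h_1,h_2)$ contains this subinterval. If there were infinitely many exceptional energies, they would accumulate at some $h_*\in(h_1,h_2)$.

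By Proposition 1(ii), $(\mu,h_*,0)\in\mathcal H$. Near this point, the analytic function $(h,\xi)\mapsto\eta(\gamma_\xi)$ vanishes on a sequence of lines $h=\text{const}$ that accumulate at $h=h_*$. So it vanishes identically.

By Proposition 1 and the identity theorem, $\mathcal H$ then contains $\{\mu\}\times(h_1,h_2)\times\mathbb R$. Every energy in $(h_1,h_2)$ would be exceptional, contrary to the choice of this interval. ∎

## 6. Symbolic Dynamics

Together with Theorem 1, the following is our main result.

**Theorem 2.** *Let $\mu>1$, and let $h<0$ be nonexceptional. There are a compact rectangle $\mathcal R$ in the energy level, transverse to the flow, an integer $n_0$, and numbers $0<T_0<T_1$ with the following properties.*

(i) *For every sequence $(n_i)_{i\in\mathbb Z}$ of integers $n_i\ge n_0$ there is a direct, collision-free solution whose successive visits to $\mathcal R$ occur at times $t_i$ with*
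$$T_0\le t_{i+1}-t_i\le T_1,\qquad |\theta(t_{i+1})-\theta(t_i)-2\pi n_i|<1 .$$
*The minimum of $r$ on $[t_i,t_{i+1}]$ tends to zero as $n_i\to\infty$.*

(ii) *Every periodic sequence is realized by a periodic solution.*

(iii) *Sequences that terminate on the left, on the right, or on both sides are realized by solutions that tend to $P$ at the corresponding ends.*

*Proof:* Take $\xi_*$ from Proposition 2. In the surface $r=r_1$, $u>0$, let
$$\mathcal R=\{|\theta-\xi_*|\le\alpha,\ 0\le d\le\beta\},\qquad \alpha<1/2 .$$
If $\mathcal R$ is small, its solutions follow $\gamma_{\xi_*}$ up to the crossing that defines $\eta$, without meeting $\mathcal R$ again. Choose first $\alpha$ and then $\beta$ small. By Proposition 2(ii), $\eta$ is negative on one of the sides $\theta=\xi_*\pm\alpha$, and at least some $\eta_0>0$ on the other.

After decreasing $\eta_0$, Lemma 3 applies on $\mathcal R_+=\{p\in\mathcal R:0<\eta(p)\le\eta_0\}$. Let $\Theta(p)$ and $\Delta(p)$ be the values of $\theta$ and $d$ at the exit described in that lemma. Both are continuous, and we may assume $0<\Delta<\beta$. As $\eta\to0$, we have $\Theta\to\infty$ and $\Delta\to0$. The physical time from $p$ to this exit lies between two positive constants $T_0$ and $T_1$.

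Choose $M$ larger than the maximum of $\Theta$ on $\{\eta=\eta_0\}$. Choose $n_0$ with $2\pi n_0+\xi_*-\alpha>M$. Define a continuous function $\hat\Theta:\mathcal R\to[M,\infty]$ by
$$\hat\Theta=\begin{cases}\infty&\text{if }\eta\le0,\\ \max(\Theta,M)&\text{if }0<\eta\le\eta_0,\\ M&\text{if }\eta\ge\eta_0 .\end{cases}$$
Extend $\Delta$ by zero to $\eta\le0$, and then to a continuous function $\hat\Delta:\mathcal R\to[0,\beta]$.

Let $(n_i)$ have period $k$. For points $p_i=(\theta_i,d_i)\in\mathcal R$, indexed modulo $k$, consider the $2k$ continuous functions
$$F_i=\min\{1,\ \hat\Theta(p_i)-2\pi n_i-\theta_{i+1}\},\qquad \tilde F_i=\hat\Delta(p_{i-1})-d_i .$$
The function $F_i$ has opposite signs on the faces $\theta_i=\xi_*\pm\alpha$ of the box $\mathcal R^k$. The function $\tilde F_i$ is nonnegative on $d_i=0$ and nonpositive on $d_i=\beta$. By the Poincaré–Miranda theorem, functions with these boundary signs have a common zero.

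At this zero $M<\hat\Theta(p_i)<\infty$. Hence $p_i\in\mathcal R_+$ and
$$\Theta(p_i)=\theta_{i+1}+2\pi n_i,\qquad \Delta(p_i)=d_{i+1}.$$
This is the periodic solution required in (ii).

For $n\ge n_0$, the sets
$$\mathcal R_n=\{p\in\mathcal R_+:|\Theta(p)-2\pi n-\xi_*|\le\alpha\}$$
are compact and pairwise disjoint. The first return map to $\mathcal R$ is continuous on each of them. Approximating an arbitrary sequence by periodic ones and taking a diagonal limit gives (i). The statement about the minimum of $r$ comes from Lemma 3.

For (iii), continue the sequence beyond each of its ends by a constant symbol $n$, and let $n\to\infty$. At a terminal visit on the right, $\eta\to0$. At an initial visit on the left, $d\to0$ by Lemma 3. A limit solution therefore tends to $P$ at the required ends. ∎

**Corollary 1.** *Let $\mu>1$. On every negative energy level, with at most finitely many exceptions and with none if $\mu<\mu_0$, the following statements hold.*

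(i) *The flow has compact, collision-free invariant sets of arbitrarily large topological entropy with respect to physical time.*

(ii) *There are solutions, defined for all $t\in\mathbb R$, with $\liminf r=0<\limsup r$ both as $t\to+\infty$ and as $t\to-\infty$.*

(iii) *Every real-analytic first integral on the level is constant.*

*Proof:* (i) The points whose full return orbit lies in $\mathcal R_{n_0}\cup\dots\cup\mathcal R_{n_0+k-1}$ form a compact set. By Theorem 2, the return map on this set has the full shift on $k$ symbols as a factor. The return time is at most $T_1$, whatever the value of $k$. By the variational principle and Abramov's formula, the flow on the union of these orbits has entropy at least $(\log k)/T_1$.

(ii) Use the sequence $n_i=n_0+|i|$.

(iii) Let $I(\theta,d)$ be the restriction of the integral to the surface $r=r_1$ near the circle $d=0$. Let $\xi\to\xi_*$ from the side on which $\eta(\gamma_\xi)>0$. The exit points of these $\gamma_\xi$ form a continuous spiral, along which $\Theta\to\infty$ and $0<\Delta\to0$.

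For every $\theta_0$, this spiral meets the line $\theta\equiv\theta_0\pmod{2\pi}$ in points that accumulate at $(\theta_0,0)$. Invariance and continuity give $I(\theta_0,0)=I(\xi_*,0)$. Thus $I$ is constant on the circle $d=0$, and hence also on the spiral.

By analyticity in $d$, the integral is constant near the circle. It is therefore constant on an open subset of the energy level, which is connected. ∎

## 7. Periodic Solutions

Periodic orbits can be obtained without a crossing of the invariant manifolds. The following counterpart at prescribed energy of the variational theorem of [5] therefore has no exceptions.

**Theorem 3.** *For every $\mu>1$, every $h<0$ and every sufficiently large integer $n$, there is a periodic solution with energy $h$ and winding number $n$ that is symmetric with respect to a coordinate axis. The minimum of $r$ on these solutions tends to zero as $n\to\infty$.*

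*Proof:* By Proposition 2(i), the line $v=0$ in the section $\theta=j\pi/2$ contains a segment on which $\eta>0$, with one end on $\gamma_{\xi_*}$. Each solution starting on this segment performs the passage of Lemma 3. Since $v'>0$ during the passage, $v$ vanishes there exactly once.

The angle at which this happens depends continuously on the initial point. It tends to infinity as $\eta\to0$, because the solution then follows the stable manifold, on which $v<0$. So it takes the value $j\pi/2+n\pi$ for every large $n$.

The corresponding solution is invariant under the reflections in $\theta=j\pi/2$ and in $\theta=j\pi/2+n\pi$. It therefore closes up after $n$ turns. As $n\to\infty$ we have $\eta\to0$, and Lemma 3 gives the last statement. ∎
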